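# Nearly Tight Bounds for the Shortest Path Map Equivalence Decomposition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how the shortest path map of a polygonal domain $P$ with $n$ vertices depends on its source. The SPM-equivalence decomposition divides $P$ into cells of sources whose maps are topologically equivalent. Since Chiang and Mitchell introduced it in 1999, its worst-case complexity has been known only to lie between $\Omega(n^4)$ and $O(n^{10})$. We determine the exponent. We construct domains whose decomposition has $\Omega(n^6)$ cells, and we prove that for every domain in general position and every $\varepsilon>0$ the decomposition has $O(n^{6+\varepsilon})$ vertices, edges, and cells. The lower bound sweeps a bisector over a linear number of quadratic grids that share their obstacles. The upper bound rests on showing that adjacencies which recur for many well-separated sources form planar graphs.

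## 1 Introduction

Shortest paths among polygonal obstacles are a basic model in motion planning. The free space is a *polygonal domain* $P$, a polygon with holes that has $n$ vertices in total. For a fixed source $s$, all shortest paths are described by the *shortest path map* $\mathrm{SPM}(s)$. This map divides $P$ into regions whose points are reached through the same sequence of vertices, and it has linear size.

Many problems require us to vary the source. Examples are answering distance queries between two arbitrary points, and finding the point that minimizes the distance to its farthest point. As $s$ moves, the map deforms continuously and occasionally changes its structure. The *SPM-equivalence decomposition* $\Psi$ records these changes: it divides $P$ into maximal connected sets of sources whose maps are isomorphic as plane graphs. In this paper we determine how large $\Psi$ can be.

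### 1.1 Related Work

Chiang and Mitchell [4] introduced $\Psi$ to answer two-point shortest path queries. They proved that its complexity is $O(n^{10})$ and can be $\Omega(n^4)$. Wang [15] recently revisited the problem and reports that these are still the best known bounds. He obtains a bound of $O(n^8)$ when only targets on $\partial P$ are considered. He also constructs $\Psi$ in $O(n^{7.73}+|\Psi|\log n)$ time, where $|\Psi|$ is the worst-case size, and so reduces faster construction to a better size bound. De Berg, Miltzow, and Staals [3] improved the query structures of [4] without using $\Psi$. We borrow their idea of subdividing the plane according to the $O(n^2)$ regions of the maps of all vertices.

More is known in simple polygons. The map of a linearly moving source changes $O(n)$ times [1]. Korman, van Renssen, Roeloffzen, and Staals [10] showed that the bisector of two linearly moving sites changes $\Theta(n^3)$ times in the worst case. Their construction arranges two bundles of extension segments into a quadratic grid, and drives the bisector across it a linear number of times. Our lower bound is built on this idea, and we follow their classification of events.

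Our upper bound uses that the two diagonals of a quadruple of sites cannot alternate often, a fact that is also central to Rubin's work on kinetic Delaunay triangulations [13]. It further uses polynomial partitioning [7], low out-degree orientations for finding cliques [5], and a grouping of parallel curves that resembles the streets of Erickson and Nayyeri [6].

### 1.2 Results and paper organization

We close the gap up to a factor $n^\varepsilon$; see Table 1. The upper bounds are for domains in general position, which we define in Section 2, and the lower bound is attained by such domains. The last row follows because $\Psi$ refines the decomposition for boundary targets. With our bound, Wang's algorithm takes $O(n^{7.73})$ time on these domains, instead of $O(n^{10}\log n)$.

| | Previous | This paper |
|---|---|---|
| Lower bound for $\Psi$ | $\Omega(n^4)$ [4] | $\Omega(n^6)$ |
| Upper bound for $\Psi$ | $O(n^{10})$ [4] | $O(n^{6+\varepsilon})$ |
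| Upper bound, targets on $\partial P$ | $O(n^8)$ [15] | $O(n^{6+\varepsilon})$ |

*Table 1: Worst-case complexity of the equivalence decomposition.*

We first describe the events at which the map changes (Section 3). We then study one partition of the sources into a constant number of parts, and show that features which appear in many parts are sparse (Section 4). Finally, we prove both bounds (Section 5). For the upper bound we iterate the partition. After about $n^2$ parts, a nearly linear number of triangles covers the last segments of all shortest paths from a typical part. The pairs of these triangles then behave like $n^2$ curves, which accounts for the remaining factor $n^4$.

## 2 Preliminaries

We write $|pq|$ for Euclidean distance and $d(p,q)$ for distance in $P$. A shortest path bends only at vertices of $P$. If two shortest paths share two points, then *exchanging* their subpaths between these points gives shortest paths again. We often reach a contradiction by creating a bend at a non-vertex in this way.

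We use the following standard facts [9, 12]. The map $\mathrm{SPM}(s)$ has $O(n)$ complexity. Each cell is star-shaped around its *root*, the last vertex on the paths into the cell (or $s$ itself). There are three kinds of edges: parts of edges of $P$; *extension segments*, which prolong the last segment of the path to a vertex; and *bisector arcs*, which are hyperbolic arcs with two roots as foci. Joining each root to the vertices of its cell divides the map into $O(n)$ *sectors*.

The complexity of $\Psi$ is the number of its two-dimensional cells plus the number of vertices and constant-degree algebraic arcs on their boundaries.

A source $s$ is *regular* if it lies in the interior of $P$ and on no edge of $\mathrm{SPM}(v)$, for any vertex $v$. Every vertex $v$ then has a unique shortest path from $s$. The point preceding $v$ on it is the *parent* of $v$, and the first vertex on it is the *anchor* of $v$. A *site* is a pair $a=(u,v)$ of vertices, with anchor $u$ and *apex* $v$. We let
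$$f_a(s,t)=|su|+d(u,v)+|vt|.$$
If $s$ sees $u$ and $v$ sees $t$, this is the length of a path in $P$.

**Labels.** Let $s$ be regular and let $t\in P$ not be a vertex. An *owner* of $t$ is a point $p$, either $s$ or a vertex, that sees $t$ and satisfies $d(s,p)+|pt|=d(s,t)$. The *labels* of $t$ are its owners and the edge of $P$ that contains $t$, if there is one.

Assume that no three vertices are collinear. Then at most two owners lie in one direction from $t$. If there are two, the farther is the parent of the nearer, and $t$ lies on an extension segment. A point visible from $s$ has at most three labels.

A set of $k$ labels of $t$ determines $k-1$ equations in $(s,t)\in\mathbb R^4$:

- The path lengths are equal for all directions that occur. For each direction we use the length function of its farthest label.
- The point $t$ lies on the line through any two labels in the same direction.
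- The point $t$ lies on the line through the edge label, if there is one.

**General Position.** We say that $P$ is in *general position* if the following hold.

1. No three vertices are collinear. Distinct simple polygonal paths on the vertices of $P$ that start at the same vertex have distinct lengths.
2. Whenever $s$ is regular and $t$ has $k\ge4$ labels, their equations have rank $k-1$ at $(s,t)$.

By rotating, we also assume that the vertices have distinct $x$-coordinates.

**Lemma 1.** *Almost every perturbation of a polygonal domain is in general position.*

*Proof.* Condition 1 is clearly generic. For condition 2, treat the vertex coordinates as variables. Assign each length function to the farthest owner in its direction. Assign each collinearity equation to the nearer of its two owners, and the equation of an edge $g$ to the endpoint of $g$ farther from $s$.

Order the vertices by their distance from $s$. Each of these quantities depends only on its own vertex and on earlier ones. Its gradient with respect to its own vertex is nonzero; for a length function this holds because the path bends there.

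A vertex receives two quantities only if it is an endpoint of $g$ and its path continues along $g$. The gradient of the length then has a nonzero component along $g$, and the other gradient is normal to $g$. Hence the Jacobian with respect to the vertices is block triangular with full row rank. The parametric transversality theorem, applied to each of the finitely many systems of equations, gives condition 2 for almost all coordinates. ∎

**Tools.** A *constant-degree curve* is the zero set of a nonzero polynomial of degree at most a sufficiently large absolute constant. By quantifier elimination [2], every planar set with empty interior that is defined by a first-order formula of constant size lies on such a curve.

**Lemma 2** (Guth and Katz [7]; see also [11]). *There is an absolute constant $c$ with the following property. For every finite $X\subset\mathbb R^2$ and every $D\ge1$ there is a nonzero polynomial of degree at most $D$ such that each component of the complement of its zero set contains at most $c|X|/D^2$ points of $X$. For any nonzero polynomial of degree at most $D$ there are at most $cD^2$ components, and a constant-degree curve meets at most $cD$ of them.*

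We call these components the *parts* of a *partition of degree $D$*.

**Lemma 3** (Hanani–Tutte [14]). *If a graph can be drawn so that any two edges without a common endpoint cross an even number of times, then it is planar.*

## 3 A Single Event

From now on $P$ is in general position. As $s$ moves, its map changes when $s$ is not regular, or when some point acquires four labels. In the terminology of [10], the latter events are:

- *3,3-events*, with owners in four directions;
- *2,3-events*, with three directions and one extension segment;
- *2,2-events*, with two directions and two extension segments;
- *1,3-events*, with three directions and an edge of $P$;
- *1,2-events*, with two directions, one extension segment, and an edge of $P$.

The *event diagram* $Z$ consists of $\partial P$, the edges of all maps $\mathrm{SPM}(v)$, and all regular sources for which some point has at least four labels. Its *faces* are the components of $P\setminus Z$.

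**Lemma 4.** *The two equations of any three labels have a nonsingular Jacobian with respect to $t$. All sources in one face of $Z$ have equivalent maps.*

*Proof.* The $t$-gradients of the length functions are unit vectors $e_i$, one per direction. Three distinct unit vectors are affinely independent. The tie between two directions is transversal to an extension segment in direction $e_1$, since $(e_1-e_2)\cdot e_1>0$. It is also transversal to an edge $g$, since distinct unit vectors arriving from one side of $g$ have distinct components along $g$. An extension segment is transversal to $g$ by condition 1 and regularity. This proves the first claim.

Let $s^*\in P\setminus Z$. For $(s,t)$ near $(s^*,t^*)$, every label of $t$ is a label of $t^*$. By the implicit function theorem, the map near a non-vertex $t^*$ consists of one cell, one smooth edge, or three edges meeting in a vertex, and it varies continuously with $s$.

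Near a vertex $y$ of $P$, the only owners are $y$ and its parent. The map there depends only on whether the last segment to $y$ extends into $P$, and this does not change near a regular source. By compactness the whole map is unchanged, up to isotopy, near $s^*$. ∎

Suppose that $t^*$ has at least four labels and we omit one. We lose one equation $h=0$. We choose the sign of $h$ so that $h>0$ means that the omitted label is absent: its path is too long, or $t$ is strictly inside $P$, or $t$ is on the side of the extension segment that belongs to the remaining owner. Omitting a parent replaces its length function by that of its child. The two agree to first order, so ranks are not affected.

**Lemma 5.** *Let $t^*$ have exactly four labels for the regular source $s^*$. Near $(s^*,t^*)$ their equations define a smooth arc, which projects to a smooth arc in $Z$. For any two of the labels, there is an open set of sources, with $s^*$ in its closure, whose maps have an edge with exactly these two labels.*

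*Proof.* Take three of the labels, including the given two. By Lemma 4 their equations determine a smooth function $t(s)$. All four labels give rank three, so $h(s,t(s))$ has a nonzero gradient. Its zero set is the claimed arc. On the side where $h>0$, the point $t(s)$ has exactly the three chosen labels. It is therefore a vertex of $\mathrm{SPM}(s)$, with one incident edge for each pair of them. ∎

**Lemma 6.** *If $Z$ has $F$ faces, then $Z$, and hence $\Psi$, has complexity $O(F+n^2)$.*

*Proof.* Let the vertices of $Z$ be the points near which it is not a single analytic arc. Every edge then lies on a constant-degree curve. By Euler's formula it suffices to show that all but $O(n^2)$ vertices have degree at least three.

We set aside the $O(n^2)$ vertices of the maps $\mathrm{SPM}(v)$. Through any other non-regular source, and through any source covered by Lemma 5, there passes a full analytic arc of $Z$. Such a source is a vertex only if a third branch ends there.

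By condition 2, the only remaining case is a point with exactly five labels. Omitting one label gives a half-arc in $\mathbb R^4$ on which the other four remain. The corresponding function $h$ increases to first order along this half-arc and along none of the other four. So the five tangent rays are distinct. Any two half-arcs share three labels, which determine $t$ from $s$ by Lemma 4. Hence their projections also have distinct tangent rays, and the source has degree at least five.

By Lemma 4, the cell boundaries of $\Psi$ lie in $Z$. ∎

We call a source *generic* if it is not on $Z$, is not on a line through two vertices, and has distinct geodesic distances to all vertices. By condition 1, the other sources lie on finitely many curves. The map of a generic source has maximum degree three and has no straight bisector arc.

## 4 A Single Partition

Fix a partition of constant degree $D$. The notation $O_D(\cdot)$ hides factors that depend on $D$. We first simplify the visibility constraints on the last segments of shortest paths. We then bound the number of adjacencies that occur in many parts.

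### 4.1 Covering the Last Segments

A *wedge* of the site $(u,v)$ is a closed triangle in $P$ with one corner at $v$. A *visit* is a shortest path from a generic source that passes a vertex and ends at a non-vertex. We require that its *last segment*, from its last vertex $v$ to its end, is neither vertical nor contained in $\partial P$. If its first vertex is $u$, then its site is $(u,v)$. A wedge *covers* a visit if it has the same site and contains the last segment.

**Lemma 7.** *There is a set of $O(n^2)$ wedges, called basic, that covers all visits. Basic wedges of one site have disjoint interiors, and each lies on one side of the vertical line through its apex.*

*Proof.* The last segment of a visit with site $(u,v)$ lies in a sector of $\mathrm{SPM}(u)$ with root $v$. A sector that ends on an edge of $P$ is a triangle.

Suppose that it ends on a bisector arc with second root $v'$. Split the arc at the line $vv'$. Along each half, the angles $\angle tvv'$ and $\angle tv'v$ both increase as $t$ moves from one end $t_1$ to the other end $t_2$. So the two sectors on this half fill the triangle $vv't_2$ minus the triangle $vv't_1$. This region lies in $P$. It contains the triangle bounded by the lines $vt_1$, $vt_2$, and $v't_2$, which contains the sector of $v$ and has the same angular range.

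Finally, split every triangle at the vertical line through its apex. ∎

A *tripod* consists of three visits covered by one basic wedge. Their sources must lie in three different parts, and the first segment of each must avoid the parts of the other two sources. The three first segments therefore reach the anchor from different directions.

The *class* of a tripod records its three parts, in counterclockwise cyclic order around the anchor, and whether its wedge lies left or right of the apex. There are $O(D^6)$ classes. Two tripods *cross* if each last segment of one properly crosses each last segment of the other.

**Lemma 8.** *Two tripods of the same class do not cross. If they have the same apex, they have the same anchor.*

*Proof.* Last segments of shortest paths from a common anchor do not cross, by exchanging. So let the anchors be $u\ne u'$.

Suppose that no first segment of one tripod meets a first segment of the other. For each of the three parts, go from $u$ along a first segment into that part, continue inside the part, and follow a first segment to $u'$. The three routes are disjoint except at $u$ and $u'$. After shortcutting loops they form a plane theta graph, whose paths have opposite cyclic orders at $u$ and $u'$. This contradicts the equality of the classes.

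So two first segments, one from each tripod, meet at a point $z$. The sources are generic, so $z$ is not a vertex and the two segments have different directions. Suppose that these two visits also share a point $y$ that is a common apex or a crossing of their last segments. Exchange the subpaths between $z$ and $y$.

If one visit starts before $z$, we get a bend at $z$. Otherwise both start at $z$. Then either $y$ is a vertex with two shortest paths from a regular source, or we get a bend at the crossing $y$. All cases are impossible. ∎

**Lemma 9.** *For each class there are $O(n)$ wedges that cover at least one visit of every tripod in the class.*

*Proof.* By symmetry, assume that the last segments go to the right. By Lemma 8 each apex has only one anchor, so we ignore anchors and identify a tripod with its three last segments.

Shoot vertical walls up and down from all vertices. This divides $P$ into $O(n)$ trapezoids. The left side of a trapezoid consists of one vertex and at most one wall above and one wall below it, and so does the right side.

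The segments of a tripod lie in one triangle in $P$. Hence they enter the same trapezoids up to the end of the *shortest* one, by which we mean the one with least horizontal extent. A *strand* of a trapezoid $\tau$ is an apex together with a sequence of trapezoids ending in $\tau$, such that all three segments of some tripod start at that apex and follow that sequence. We call this tripod a *witness* of the strand.

*Ordering the strands.* We order the strands of $\tau$ from top to bottom. First come those that enter through the upper left wall, then the one that starts at the left vertex, and then those that enter through the lower left wall. Strands that enter through the same wall keep their previous order. By induction:

(∗) If $\alpha$ is above $\beta$ in $\tau$, then at some abscissa on or to the left of the left side of $\tau$, every segment following $\alpha$ is above every segment following $\beta$.

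Thus $\alpha$ cannot continue through the lower right wall while $\beta$ continues through the upper one, since the witnesses would cross. In particular, at most one strand per trapezoid continues through both walls. The strands form a forest with $O(n)$ roots and $O(n)$ branchings, so only $O(n)$ strands have no continuation.

Three consecutive strands of a trapezoid form a *triple*. A triple *persists* if its strands all continue through the same wall; their continuations then form a triple too. A triple that does not persist either contains a strand without continuation, or straddles the place where the order switches from the upper wall to the lower wall. There are $O(n)$ such triples.

The persisting triples form maximal chains, which we call *streets*. Each street leads to its own non-persisting triple, so there are $O(n)$ streets.

*The wedges.* The rays from an apex $v$ that follow a strand $\beta$ form a cone; let $K_\beta$ be its closure. Only $O(n)$ strands are not the middle of a persisting triple. For each such strand $\beta$, of a trapezoid $\tau$, we take the convex hull of $v$ and $K_\beta\cap\tau$.

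Next consider a street, spanning the abscissas $[x_1,x_2]$. Let $\beta$ be the middle strand of its first triple, and let $v$ be its apex. Choose witnesses for the upper and lower strands of the triple to which the street leads. Let $\sigma$ be the highest segment of the upper witness and $\sigma'$ the lowest segment of the lower witness. Define
$$Q=\{(x,y): x_1\le x\le x_2,\ \sigma'(x)\le y\le\sigma(x)\}.$$
The two segments traverse the same trapezoids, so $Q\subseteq P$. We take the convex hull of $v$ and $K_\beta\cap Q$. By (∗), a segment from $v$ to a point of $K_\beta\cap Q$ stays in $Q$ from abscissa $x_1$ on, so this hull lies in $P$.

Let $\theta$ and $\theta'$ be the slopes from $v$ to the points of $\sigma$ and $\sigma'$ at $x_2$. We have $\theta\ge\theta'$, since otherwise the witnesses cross. We also take the at most four basic wedges of this site whose ranges of slopes contain $\theta$ or $\theta'$.

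Every hull has constant complexity, and we split it into triangles at $v$. This gives $O(n)$ wedges in total.

*Coverage.* Consider a tripod and the last strand of its shortest segment. If this strand is not the middle of a persisting triple, then that segment is covered. Otherwise the strand belongs to a street. We may assume that the basic wedge of the tripod contains neither $\theta$ nor $\theta'$.

If the three slopes lie between $\theta'$ and $\theta$, then by (∗) the shortest segment ends in $Q$ and is covered.

Suppose that all three slopes exceed $\theta$. By (∗), their lines are above $\sigma'$ throughout $[x_1,x_2]$, and the segments are initially below all segments of the upper witness. If each of them rose strictly above $\sigma$ by abscissa $x_2$, the two tripods would cross. So one of them does not. It ends before $x_2$, hence in $Q$, and is covered. The case of slopes below $\theta'$ is symmetric. ∎

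**Lemma 10.** *There is a set of $O_D(n)$ wedges with the following property. For every basic wedge, the visits that it covers and the set does not cover have their sources in only $O(D)$ parts. The constant in $O(D)$ is absolute.*

*Proof.* Take the wedges of Lemma 9 for all classes. Suppose that a basic wedge has uncovered visits from $3(2cD+1)$ parts, and pick one visit from each part. Draw an arc from one visit to another if the first segment of the former meets the part of the latter. Out-degrees are at most $cD$, so there is an independent set of size three. It is a tripod with no covered visit, a contradiction. ∎

### 4.2 Bounding the Number of Heavy Links

Let $U$ be an open set, and let $\mathcal W$ be a set of at most $\kappa$ wedges, with $\kappa\ge n$, in which wedges of one site have disjoint interiors. Suppose that some vertices are marked as *settled*, and that each of these has the same anchor for all generic sources in $U$. Suppose also that visits from $U$ use at most $m$ sites whose apex is not settled.

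For a wedge $W$, let $W^\circ$ be $W$ without its two sides at the apex. There are two kinds of *links*.

- A pair of wedges of $\mathcal W$ with different apexes. Its *admissible* points are those interior to both wedges.
- A wedge $W\in\mathcal W$ and an edge $g$ of $P$ not incident to its apex. Its admissible points are those of $W^\circ$ in the relative interior of $g$.

The admissible points of a link form a convex set. The *legs* of an admissible point $t$ are the half-open segments $(v,t]$ from the apexes of the link. They contain no vertices.

The labels of a link are its apexes and its edge, if it has one. A link *occurs* at a generic source if its wedges have the correct anchors for that source, and some admissible point has exactly the two labels of the link. A link is *heavy* if it occurs at sources of $U$ in more than $cD$ parts.

**Lemma 11.** *(a) The heavy links whose apexes are all settled, viewed as pairs of labels, form a union of $O_D(1)$ planar graphs. (b) There are $O_D(\kappa m)$ other heavy links.*

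*Proof.* The *color* of a heavy link is the set of its sites whose apex is not settled. Choose $cD+1$ parts in which the link occurs, and group the links by their color and this set of parts. There are $O_D(1)$ groups per color. Within a group, an apex determines its site. We show that each group is a planar graph on the wedges and the edges of $P$.

Let $e$ and $e'$ be links of one group with no common wedge or edge. Let $\Sigma(e,e')$ be the set of all $s\in\mathbb R^2$ for which $e$ has an admissible point $t$ with the following two properties.

1. If $e$ has two sites $a$ and $a'$, then $f_a(s,t)=f_{a'}(s,t)$.
2. Let $x$ lie on the leg of $t$ for a site $a$. Let $W$ be a wedge of $e'$ with site $b\ne a$. If $x\in W^\circ$, then $f_a(s,x)<f_b(s,x)$.

This set is defined by a formula of constant size.

If $e$ occurs at $s\in U$, then $s\in\Sigma(e,e')$. Indeed, either the apex of $b$ is settled, or $b$ is also a site of $e$. In both cases $s$ sees the anchor of $b$, so $f_a(s,x)=d(s,x)\le f_b(s,x)$. Equality would make the apex of $b$ an owner of $x$ in a second direction. For $x\ne t$, exchanging gives a bend at $x$. For $x=t$, the site $b$ must be the other site of $e$. Then $t$ lies in the open angular ranges of two different wedges of $b$, which is impossible.

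The boundary of $\Sigma(e,e')$ meets at most $cD$ parts, so it misses one of the parts of the group. That part is connected and $e$ occurs in it, so it is contained in $\Sigma(e,e')$. The link $e'$ occurs in it too. Hence some source lies in both $\Sigma(e,e')$ and $\Sigma(e',e)$.

For this source, the legs of the two admissible points are disjoint. Legs from the same apex lie in different wedges. A common point $x$ of legs from different apexes would satisfy both $f_a(s,x)<f_b(s,x)$ and $f_b(s,x)<f_a(s,x)$.

We now draw the group. Represent a wedge by an interior point very close to its apex, and an edge $g$ by a point just outside $P$ next to $g$. Draw each link through any of its admissible points, using straight segments to the points of its wedges. For an edge $g$, continue along the outside of $g$ to its point.

Moving the admissible point along a segment sweeps only triangles inside the sets $W^\circ$ of the link. These triangles stay away from all vertices other than their own apex, and from the other wedges at that apex. So, for the finitely many moves we need, no other point of the drawing is swept, and crossing parities do not change. We showed that $e$ and $e'$ can be made disjoint. Hence they cross evenly.

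Join each apex to the points of its wedges by tiny segments, which cross nothing. By Lemma 3 the resulting graph is planar. Contracting the tiny segments proves (a).

For (b), a group whose color is a single site has $O(\kappa)$ links. A group with color $\{a,b\}$ has $O(\kappa_a+\kappa_b)$ links, where $\kappa_a$ is the number of wedges of $a$. Summing over the at most $m$ sites and their pairs gives $O_D(\kappa m)$. ∎

## 5 The Equivalence Decomposition

**Theorem 12.** *For every $\varepsilon>0$, the SPM-equivalence decomposition of a polygonal domain in general position with $n$ vertices has complexity $O(n^{6+\varepsilon})$. There are such domains for which it has $\Omega(n^6)$ cells.*

The theorem follows from Lemmas 6, 13, and 15.

### 5.1 A Lower Bound

In [10] a bisector oscillates over one grid as the sites follow fixed lines. We need events that persist over a two-dimensional set of sources. We therefore illuminate one cluster of obstacles from $k$ different openings. This creates $k$ grids from $O(k)$ vertices, and the bisector passes them one after another.

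**Lemma 13.** *For every $k\ge2$ there is a domain in general position with $O(k)$ vertices for which $\Psi$ has at least $k^2(k^2-1)^2$ cells.*

*Proof.* We build a gadget room, connect it to a source room by corridors, and then add a second copy.

*The gadget.* In local coordinates, the gadget room is $[-2,2]\times[0,4]$. Let $o=(0,0)$ and $q=(1,0)$. Choose $1/4\le z_1<\dots<z_k\le3/4$, and set
$$c_i=(1-z_i,z_i),\qquad Y_i=|qc_i|-|oc_i|.$$
Then $-1/2<Y_1<\dots<Y_k<1/2$. Let $3\eta$ be the smallest gap between these numbers, let $I_i=[Y_i-\eta,Y_i+\eta]$, and let $\mu=\eta/10$. Define linear functions
$$w_i(Y)=\mu\big((Y-Y_i)^2-Y^2\big)\quad(i\le k),\qquad w_{k+1}(Y)=-Y.$$
Their slopes are $-m_i$, where $m_i=2\mu Y_i$ for $i\le k$ and $m_{k+1}=1$. So $m_1<\dots<m_{k+1}$. For $Y\in I_i$ we have
$$|w_i(Y)|\le\eta/10,\qquad w_j(Y)\ge w_i(Y)+3\mu\eta^2\quad(j\le k,\ j\ne i).\tag{1}$$

Choose $\rho$ much smaller than $\mu\eta^2$. Let $p_i$ be the point where the line through $c_i$ and $(0,\rho)$ meets the bottom wall, and let $p_{k+1}=q$. These *ports* appear from left to right, and $|op_i|=O(\rho)$ for $i\le k$.

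Place $k$ triangular holes along a very short horizontal segment around $(0,\rho)$, and $k$ more along one around $(1-\rho,\rho)$. The holes are much smaller than their spacing. Take a tangent ray from $p_i$ to the $a$th hole of the first cluster, and one from $q$ to the $b$th hole of the second cluster. They meet at a point $t_{iab}$, which is within $\rho$ of $c_i$ if the clusters are short enough. Up to this point each ray touches only its own hole. Let
$$\Delta_{iab}=|qt_{iab}|-|p_it_{iab}|=Y_i+O(\rho).$$
Moving a hole changes only the values with its index. So after a generic perturbation of the holes, the $k^2$ values for each $i$ are distinct.

*The corridors.* The source room is $[-R,R]^2$. We consider the sources $s=(X,Y)/\lambda$ with $|X|,|Y|\le1$, where $\lambda$ is small and $R$ is large. Corridor $i$ starts at $a_i=(R,\lambda m_iR)$. Expanding the distance gives
$$|sa_i|=R\sqrt{1+\lambda^2m_i^2}-X/\lambda-m_iY+O\big(\lambda+1/(\lambda^2R)\big).$$

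Place the gadget near $(2R,0)$, with its ports facing the source room and ordered from bottom to top. Join each $a_i$ to $p_i$ by a straight corridor, followed by a unit segment perpendicular to the gadget wall. The corridors are disjoint and have length about $R$. By inserting one narrow Z-shaped fold, give corridor $i$ the length
$$\tfrac52R-R\sqrt{1+\lambda^2m_i^2}+w_i(0).$$
Each corridor has $O(1)$ vertices. We let $p_i$ be the corner of its mouth on the side toward which its tangent rays lean. The shortest path through the corridor to a point on such a ray then bends at $p_i$.

Let $\omega_i(s)$ be the length of the shortest path from $s$ to $p_i$ through corridor $i$. Choose $\lambda$ small, then $R$ large, and then the corridor width small, so that
$$\big|\omega_i(s)-\big(\tfrac52R-X/\lambda+w_i(Y)\big)\big|<\rho.$$
Put $\delta_i=\omega_i-\omega_{k+1}$. For $Y\in I_i$ and all $X\in[-1,1]$, the following hold.

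(A) The value $\delta_i(s)$ is below all $\Delta_{iab}$ when $Y=Y_i-\eta$, and above all of them when $Y=Y_i+\eta$. This follows from (1), since $\delta_i=Y+w_i(Y)+O(\rho)$.

(B) If $\delta_i(s)=\Delta_{iab}$, then $t_{iab}$ is a vertex of degree four in $\mathrm{SPM}(s)$. Indeed, the paths to $t_{iab}$ through $p_i$ and through $q$ have equal length. By (1), a path that first enters the gadget through another corridor is longer by at least $3\mu\eta^2-O(\rho)>0$. So two extension segments meet a bisector at $t_{iab}$.

*Counting cells.* Add the mirror image of the gadget and its corridors in the diagonal of the source room. It gives functions $\delta'_j$ with the same properties, with $X$ and $Y$ interchanged. All inequalities above are strict, so by Lemma 1 we may perturb the domain into general position.

Fix $i$ and $j$, and consider the rectangle of sources with $Y\in I_i$ and $X\in I_j$. Pick an open interval $J$ between two consecutive critical values $\Delta_{iab}$ of $\delta_i$, and such an interval $J'$ for $\delta'_j$. Let $B$ be the set of sources in the rectangle with $\delta_i\in J$ and $\delta'_j\in J'$.

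By (A) and the Poincaré–Miranda theorem, $B$ is nonempty. By (A) it avoids the boundary of the rectangle, so it is open and contains a generic source. The map of this source has maximum degree three. By (B), every source on the boundary of $B$ has a map with a vertex of degree four. So $B$ contains an entire two-dimensional cell of $\Psi$. There are $k^2(k^2-1)^2$ such sets $B$, and they are disjoint. ∎

### 5.2 An Upper Bound

Fix a large constant $D$. Let $X$ contain one generic source from every face of $Z$. We choose these points so that no polynomial of degree at most $D$ vanishes at $(D+2)^2$ of them.

We shrink an open set $U$, initially the plane, in *steps*. A step applies Lemma 2 to $X\cap U$, chooses a part $\Omega$, and replaces $U$ by $U\cap\Omega$.

**Lemma 14.** *Suppose that $|X\cap U|\ge2(D+2)^2$, and that we have three collections of objects, with each object assigned to $O(D)$ parts. Then some part contains at least $|X\cap U|/(CD^2)$ points of $X\cap U$ and receives at most a $C/D$ fraction of each collection. Here $C$ is an absolute constant.*

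*Proof.* At least half of the points lie in parts. Parts with fewer than a $1/(4cD^2)$ fraction of the points contain at most a quarter of them in total. So at least $D^2/(4c)$ parts have at least that fraction. Among these parts, the average share of each collection is $O(1/D)$. By Markov's inequality, one of them receives at most four times the average for all three collections. ∎

**Lemma 15.** *The event diagram has $O(n^{6+\varepsilon})$ faces.*

*Proof.* Let $r=C/D$, and take $D$ so large that $r\le1/2$. Every step chooses its part by Lemma 14. We perform $L=(3+o(1))\log_{1/r}n$ steps in two phases, and show that $U$ then contains $O_D(L^2)$ points of $X$. If $X\cap U$ becomes too small for Lemma 14 earlier, we stop, and the same final estimate holds.

*Sectors.* Initially all $O(n^2)$ sectors of the maps $\mathrm{SPM}(v)$ are *pending*. In every step we assign a pending sector to the parts that meet its boundary. It stays pending only if it is assigned to $\Omega$. Otherwise $\Omega$ is disjoint from the sector or lies in its interior. In the latter case we mark $v$ as settled, since its anchor is now the root of that sector for all sources in $U$.

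If $v$ is not settled, every point of $U\cap P$ lies in a pending sector of $\mathrm{SPM}(v)$. Thus the number $m$ of pending sectors can serve as the parameter $m$ of Section 4.2. It decreases by a factor $r$ in every step.

*Phase 1.* Initially all basic wedges are pending and $\mathcal W$ is empty. In each step we add the wedges of Lemma 10 to $\mathcal W$. We assign each pending basic wedge to the $O(D)$ parts from which it has visits not covered by $\mathcal W$, and keep it pending only if it is assigned to $\Omega$. So every visit from $U$ is covered by $\mathcal W$ or by a pending basic wedge.

After $\lceil\log_{1/r}n\rceil$ steps, only $O(n)$ sectors and $O(n)$ basic wedges are pending. We add these wedges to $\mathcal W$, which then has size $O_D(n\log n)$ and covers all visits from $U$.

The union of $j$ wedges of one site is bounded by the radial upper envelope of $j$ segments. This envelope has $O(j\log(j+1))$ edges [8], so we can retriangulate the union from the apex. Now wedges of one site have disjoint interiors, and their total number is at most $\kappa=O_D(n\log^2n)$. The set $\mathcal W$ does not change again.

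*Phase 2: links.* We maintain a directed graph $G$ on the settled vertices and the edges of $P$. It always contains the *structural* arcs: from each settled vertex to its two incident edges, and to its parent if that is a settled vertex. Initially all $O(\kappa^2)$ links are pending. A step treats the pending links as follows.

- Heavy links whose apexes are all settled are inserted into $G$, as arcs between their labels, and cease to be pending. By Lemma 11(a) they form $O_D(1)$ planar graphs, each of which we orient with out-degree at most five.
- The other heavy links stay pending. By Lemma 11(b) there are $O_D(\kappa m)$ of them.
- Every remaining link is assigned to the at most $cD$ parts in which it occurs at a source of $U$. It stays pending only if it is assigned to $\Omega$.

Hence every link that occurs in $U$ is pending or has its labels adjacent in $G$. During $O(\log n)$ steps, the maximum out-degree of $G$ remains $O_D(\log n)$.

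*Phase 2: curves.* Consider a quadruple $Q$ of settled vertices and at most one edge of $P$. Take the set of all $(s,t)$ at which the functions $f_a$ of its sites are equal and $t$ lies on its edge, if it has one. Let $\gamma_Q$ be a constant-degree curve containing the projections to the $s$-plane of all points at which this set has local dimension at most one.

Suppose that $s^*\in U$ is regular and that some point has exactly the labels $Q$. A parent and its child tie precisely on the extension ray. So near this event the set is the arc of Lemma 5, and $s^*\in\gamma_Q$.

Whenever arcs are added to $G$, including initially, we consider the tail $x$ of each new arc. We make $\gamma_Q$ pending for every quadruple $Q\ni x$ whose members can be reached from $x$ along at most three arcs. This creates $O_D(\log^9n)$ curves per new arc. In later steps a pending curve is assigned to the parts it meets, and stays pending only if it meets $\Omega$.

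We claim that for every clique $Q$ of size four in $G$, the curve $\gamma_Q$ has been created. Choose one arc for each pair in $Q$, and let $T$ be the strong component of this tournament that has no incoming arcs. Among the chosen arcs with tail in $T$, take one inserted last. Its tail reaches all of $Q$ along at most three of these arcs, which proves the claim. Consequently $\gamma_Q$ is pending or disjoint from $U$.

*Phase 2: counting.* Let $m_i$, $\ell_i$, and $g_i$ be the numbers of pending sectors, links, and curves after $i$ steps of this phase. A step adds at most $\ell_i$ arcs for links. It adds at most $3n$ structural arcs, and none if $m_i=0$. Applying Lemma 14 to the three collections gives
$$
\begin{aligned}
m_{i+1}&\le r\,m_i,\\
\ell_{i+1}&\le r\,\ell_i+O_D(\kappa m_i),\\
g_{i+1}&\le r\,g_i+O_D\big((\ell_i+nm_i)\log^9n\big).
\end{aligned}
$$
Initially $m_0=O(n)$, $\ell_0=O(\kappa^2)$, and $g_0=O(n)$. For $i=O(\log n)$, all three numbers are therefore at most $r^in^2\log^{O(1)}n$. After $(2+o(1))\log_{1/r}n$ steps they are less than one, and nothing is pending.

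*The final set avoids $Z$.* We may assume that $U$ contains a point of $X$. As no sector is pending, all vertices are settled, and all points of $U$ are regular sources.

Suppose that for some $s^*\in U$ a point has exactly four labels, forming a quadruple $Q$. Take any two of them. If they are a parent and its child, or a vertex and an incident edge, they are joined by a structural arc.

Otherwise, by Lemma 5, some generic source in $U$ has a map with an edge that carries exactly these two labels. This edge is a non-straight bisector arc or a part of an edge of $P$. Choose a point on it that is not vertically aligned with its owners and lies on no side of a wedge, except for sides along that edge of $P$. Its shortest paths are visits, and $\mathcal W$ covers them. So a link with these labels occurs in $U$, and the labels are adjacent in $G$.

Thus $Q$ is a clique and $s^*\in\gamma_Q\cap U$. This is impossible, since no curve is pending. Sources with a point of five labels are limits of sources of the kind just excluded, by the proof of Lemma 6, and $U$ is open. Hence $U\cap Z=\emptyset$.

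Every component of $U$ therefore lies in one face of $Z$ and contains at most one point of $X$. The set $U$ is a union of components of the complement of the zero set of a product of $L$ polynomials of degree at most $D$. So it has $O((LD)^2)$ components. Each step retained at least a $1/(CD^2)$ fraction of the points, so
$$|X|\le O_D(L^2)\,(CD^2)^L=n^{\,3\log(CD^2)/\log(D/C)+o(1)}.$$
The exponent tends to $6$ as $D$ grows, and we choose $D$ so that it is below $6+\varepsilon$. ∎

## 6 Conclusion

We showed that the worst-case complexity of the SPM-equivalence decomposition of a domain in general position is $n^{6+o(1)}$. The upper bound also holds if equivalent maps must have the same vertex sequences in corresponding cells, since these are constant on each face of the event diagram.

Several questions remain. We do not know whether the factor $n^\varepsilon$ can be removed. Our upper bound uses the faces themselves to choose the partitions, so it does not directly give an algorithm, and constructing $\Psi$ in $O(n^{6+\varepsilon})$ time is open. Our lower bound uses a linear number of holes and events in the interior of $P$. It would be interesting to find tight bounds in terms of the number of holes, and for the variants in [15] that restrict the source or the target to the boundary.
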